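\documentclass[aps,prd,preprint,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{bm}
\newcommand{\dd}{{\rm d}}
\newcommand{\Lumint}{{\cal L}_{\rm int}}
\newcommand{\xb}{\bar x}

\begin{document}

\title{Identifying graviton exchange against heavy spin-0 and spin-1
exchanges with photon pairs at an $e^+e^-$ collider}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Virtual graviton exchange in the ADD model is usually identified at an
$e^+e^-$ collider by separating it from four-fermion contact interactions
in fermion-pair production. We extend the identification to models with
any number of heavy particles of spin at most one and dimension-four
couplings. Fermion pairs cannot achieve this: scalar and vector exchanges
reproduce every graviton helicity amplitude through dimension eight, for
any beam polarization. We then derive the leading one-loop contribution of
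such models to $e^+e^-\to\gamma\gamma$, for arbitrary masses and charges.
It obeys an inequality which graviton exchange violates. A model with only
the couplings needed to imitate the graviton in lepton, charm and bottom
pairs gives less than 8\% of its diphoton signal. At $\sqrt s=1$ TeV with
$1000~{\rm fb}^{-1}$ and polarized beams, the Born-level statistical
identification reach on $\Lambda_H$ is 6.9 TeV against these imitations
and 7.1 TeV against contact interactions. The latter becomes 7.9 TeV when
the fermion annihilation channels are included. The photon-pair test needs
no measurement of the luminosity.
\end{abstract}

\maketitle

\section{Introduction}

New Physics whose quanta are too heavy to be produced appears only as a
small distortion of Standard Model (SM) distributions. The ability of a
collider to study it is summarized by two numbers. The {\it discovery
reach} is the largest mass scale at which the distortion is visible. The
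{\it identification reach} is the largest scale at which competing
explanations of it can be rejected, and so it depends on which competitors
are admitted.

For the ADD model of gravity in large extra dimensions \cite{ADD},
identification has been based on
\begin{equation}
e^++e^-\to\bar f+f,\qquad f=e,\mu,\tau,c,b,
\label{ff}
\end{equation}
using Legendre moments \cite{Rizzo1}, center-edge asymmetries
\cite{OPP,PP} or transverse polarization \cite{Rizzo2}. Pankov, Tsytrinov
and Paver \cite{PTP} admitted as competitor a general combination of
four-fermion contact interactions (CI) \cite{ELP}. With polarized beams
they found reaches on the ADD scale $\Lambda_H$ of up to 2.9 TeV at
$\sqrt s=0.5$ TeV and 6.4 TeV at $\sqrt s=1$ TeV.

The CI is only the first term in the expansion of a heavy-particle
exchange. The next term has dimension eight, like the graviton
interaction. It was noted in Ref.~\cite{PP} that this term has an angular
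dependence analogous to that of the graviton, but it was expected to be
suppressed. Its role in positivity tests of Bhabha scattering was studied
in Ref.~\cite{Fuks}.

Here we admit the heavy particles themselves as competitors. We show that
they can imitate the graviton in all the processes (\ref{ff}), and that the
ambiguity is removed by
\begin{equation}
e^++e^-\to\gamma+\gamma .
\label{gg}
\end{equation}
Process (\ref{gg}) is a known discovery channel for gravitons
\cite{GRW,AD}. Gu, Wang and Zhang \cite{GWZ} showed that dimension-six
operators have a negligible effect on it, and estimated its sensitivity to
dimension-eight operators. It is also known that renormalizable theories
generate the relevant operators only through loops \cite{Craig}. An
identification requires a bound on these loops, which may be enhanced by
logarithms and by sums over many species. Our main results are their
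general expression, Eqs.~(\ref{CS}), (\ref{CV}) and (\ref{light}), and the
inequality (\ref{main}) that follows from it.

In Sects.~II and III we give the distributions, define the interactions
and exhibit the degeneracy in fermion pairs. Sect.~IV contains the loop
calculation, Sect.~V the reaches, and Sect.~VI some remarks on the scope of
the results.

\section{Polarized differential distributions}

We neglect external masses and write $z=\cos\theta$, $u,t=-s(1\pm z)/2$ and
$e^2=4\pi\alpha$. The longitudinal beam polarizations are $P^\mp$, and
$D=1-P^-P^+$. For $f\neq e$, with $N_c$ colours,
\begin{eqnarray}
\frac{\dd\sigma}{\dd z}&=&\frac{N_c}{128\pi s}\Big[(1-P^-)(1+P^+)
\left(|T_{\rm LL}|^2+|T_{\rm LR}|^2\right)\nonumber\\
&&\qquad\quad+(1+P^-)(1-P^+)\left(|T_{\rm RR}|^2+|T_{\rm RL}|^2\right)\Big],
\end{eqnarray}
where the subscripts are the chiralities of $e$ and $f$. The Bhabha
amplitudes follow by adding the $s\leftrightarrow t$ crossed terms
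\cite{PTP}. We display only left-handed electrons below, since the
right-handed case is obtained by ${\rm L}\leftrightarrow{\rm R}$.

In process (\ref{gg}) the Born amplitude conserves the electron chirality
and produces photons of opposite helicities. Only corrections with these
helicities interfere with it, and they have total angular momentum
$J\ge2$. The leading one has the form \cite{GWZ}
\begin{equation}
T=T_{\rm QED}\left(1+C_\gamma\,\frac{tu}{2e^2}\right).
\label{Tgg}
\end{equation}
By crossing, a constant $C_\gamma$ corresponds to the forward Compton
amplitude $-2e^2+C_\gamma\hat s^2$, where $\hat s$ is the squared $e\gamma$
energy. To first order in $C_\gamma$, and for $0\le z<1$,
\begin{equation}
\frac{\dd\sigma}{\dd z}=\frac{2\pi\alpha^2D}{s}\,\frac{1+z^2}{1-z^2}
\left[1+\frac{s^2\,{\rm Re}\,\bar C_\gamma}{16\pi\alpha}\,(1-z^2)\right].
\label{sgg}
\end{equation}
Here $\bar C_\gamma$ is the average of $C_\gamma$ over the two electron
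chiralities, with the positive weights $(1\mp P^-)(1\pm P^+)/2D$. A bound
valid for each chirality therefore holds for $\bar C_\gamma$.

\section{Competing interactions and deviations from the SM}

We compare three scenarios.

{\bf a)} The ADD interaction \cite{Hewett},
${\cal L}=(4\lambda/\Lambda_H^4)\,T^{\mu\nu}T_{\mu\nu}$ with
$\lambda=\pm1$. Our sign convention is that $\lambda=+1$ is attractive, as
for the exchange of heavy Kaluza--Klein states. The deviations are
\begin{equation}
\delta T_{\rm LL}=\frac{8\lambda}{\Lambda_H^4}\,u\Big(u+\frac34s\Big),
\qquad
\delta T_{\rm LR}=\frac{8\lambda}{\Lambda_H^4}\,t\Big(t+\frac34s\Big),
\qquad
C_\gamma=\frac{8\lambda}{\Lambda_H^4}.
\label{ADD}
\end{equation}
The first two are those of Ref.~\cite{PTP}. The third follows from the
forward matrix element $2p^\mu p^\nu$ of $T^{\mu\nu}$. For Bhabha
scattering, the two channels add up to
$\delta T_{\rm LL}=10\lambda u^2/\Lambda_H^4$.

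{\bf b)} The general CI, with $\delta T_{\rm LL}\propto u$,
$\delta T_{\rm LR}\propto t$ and independent coefficients. It does not
contribute to Eq.~(\ref{Tgg}) at tree level. Nor does it at one loop,
because its vertex has $J\le1$ \cite{GWZ}.

{\bf c)} Low-spin (LS) models. These contain any number of new particles
of spin 0, 1/2 and 1 with dimension-four couplings. The photon couples
minimally, with gyromagnetic ratio 2 for vectors. We impose three
restrictions:
\begin{itemize}
\item all new masses are at least $M_0\ge3\sqrt s$;
\item all electric charges are at most 2 in modulus;
\item no vertex joins the electron, a new fermion and a $W$, $Z$ or Higgs
boson.
\end{itemize}
Every renormalizable extension of the SM obeying these restrictions is an
LS model. The class includes $Z'$ bosons, leptoquarks, bileptons and
superpartners. Its new electron vertices are
\begin{equation}
g_S\,S^\dagger\bar Fe_{\rm L}+g_V\,V_\mu^\dagger\bar F\gamma^\mu e_{\rm L}
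+{\rm h.c.}
\label{vertex}
\end{equation}
Here $B=S,V$ is a new boson of mass $M$, and $F$ is a new or SM fermion or
antifermion of mass $m$. The charges satisfy $Q_F+Q_B=-1$. We write $g_B$
for the modulus of the vertex factor, and sums over pairs $(F,B)$ include
colour.

When $F$ is $f$ or $\bar f$, crossed-channel exchange gives
\begin{equation}
\delta T_{\rm LL}=\sum_S\frac{g_S^2\,u}{M_S^2-u}
-\sum_V\frac{2g_V^2\,u}{M_V^2-t},
\label{tree}
\end{equation}
and $\delta T_{\rm LR}$ has the same form with $t\leftrightarrow u$.
Vectors in the $s$-channel add terms with the angular shape of the CI. The
$J=2$ part of the amplitude is thus fixed by the coefficient of $u^2$ (or
$t^2$) at $s=0$. For each Weyl field $f$ this coefficient is
\begin{equation}
C_f=\sum_B\frac{n_Bg_B^2}{M_B^4},\qquad n_S=1,\quad n_V=2 .
\label{Cf}
\end{equation}
There are no cancellations in this sum. The ADD value is
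$C_f=8\lambda/\Lambda_H^4$, or $10\lambda/\Lambda_H^4$ for $f=e_{\rm L}$.

The dimension-six terms in Eq.~(\ref{tree}), by contrast, can cancel. For
every pair of distinct Weyl fields occurring in (\ref{ff}), introduce one
complex scalar and one complex vector with
\begin{equation}
M_S=\Lambda_H,\qquad M_V=\Lambda_H/\sqrt3,\qquad g_S^2=2,\qquad g_V^2=1/3 .
\label{mimic}
\end{equation}
Since $u-3t=4u+3s$, Eq.~(\ref{tree}) becomes
\begin{equation}
\delta T_{\rm LL}=\frac{2u}{\Lambda_H^2-u}-\frac{2u}{\Lambda_H^2-3t}
=\frac{8u\,(u+3s/4)}{(\Lambda_H^2-u)(\Lambda_H^2-3t)},
\label{degenerate}
\end{equation}
and similarly for $\delta T_{\rm LR}$. This covers the pair
$(e_{\rm L},e_{\rm R})$, and by crossing the same-helicity Bhabha
amplitude.

For the remaining Bhabha amplitude, take a doubly charged scalar and a
neutral vector coupled only to $e_{\rm L}$. Give both the mass
$M=\Lambda_H/\sqrt3$, with $g_S^2=20/27$ and $g_V^2=5/27$. Then
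\begin{equation}
\delta T_{\rm LL}=\frac{g_S^2u}{M^2-u}-\frac{2g_V^2u}{M^2-s}
-\frac{2g_V^2u}{M^2-t}=\frac{10u^2}{\Lambda_H^4}+O(\Lambda_H^{-6}).
\end{equation}

All helicity amplitudes of (\ref{ff}) now coincide with the ADD ones for
$\lambda=+1$, up to relative corrections of order $s/\Lambda_H^2$. The ADD
effective Lagrangian does not itself predict corrections of that order.
Hence, at the accuracy to which scenario {\bf a)} is defined, no observable
of these processes separates it from scenario {\bf c)}. This holds at any
luminosity, with longitudinal or transverse beams, and with or without
final-state spin analysis. The example concerns amplitudes, and is not
offered as a realistic gauge theory.

\section{Deviations in photon-pair production}

We work to one loop and to leading order in $s/M_0^2$. SM loops, evaluated
with the measured couplings, are counted as part of the SM prediction.

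Photon vertices are diagonal in the mass eigenstates, so LS models do not
modify process (\ref{gg}) at tree level. Graphs in which the $e^+e^-$ pair
annihilates into a single boson have $J\le1$ and do not enter
Eq.~(\ref{Tgg}). Apart from renormalization, there remain the graphs in
which the electron turns into a pair $(F,B)$ and back. Therefore
$C_\gamma$ is a sum of separately gauge-invariant terms, one for each pair.

\subsection{The forward coefficient}

In an electromagnetically covariant Feynman gauge \cite{Fujikawa}, these
graphs are renormalizable by power counting. The $\hat s^2$ term of the
forward amplitude then needs no subtraction and obeys the Baldin sum rule
\cite{Baldin},
\begin{equation}
C_\gamma(0)=\frac2\pi\int\frac{\dd\hat s}{\hat s^2}\,
\sigma(e_{\rm L}\gamma\to FB).
\label{Baldin}
\end{equation}
The cross section is averaged over photon polarizations, and the argument
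of $C_\gamma$ is the annihilation variable $s$.

Let $p$ and $k$ be the electron and photon momenta. Define
$x=k\cdot p_B/k\cdot p$ and $\xb=1-x$, and let $\bm q$ be the transverse
momentum of $B$. The squared mass of the pair is
\begin{equation}
{\cal M}^2=\frac{q^2+\mu^2}{x\xb},\qquad \mu^2=xm^2+\xb M^2 .
\end{equation}

Consider a plane wave $\bm A(\phi)$ with wave vector $k$ and phase $\phi$.
For spin 0, spin 1/2, and spin 1 with gyromagnetic ratio 2, the wave
equations have solutions of Volkov type \cite{Volkov,BKB}. They are free
waves evaluated at the classical kinetic momentum, with the light-front
helicity unchanged. The transition amplitude is therefore proportional to
\begin{equation}
\int\dd\phi\;\Gamma\big(\bm q(\phi)\big)
\exp\left[\frac{i}{\hat s}\int^\phi\dd\phi'\,
{\cal M}^2\big(\bm q(\phi')\big)\right],
\end{equation}
where $\Gamma$ is the vertex (\ref{vertex}) between free on-shell states,
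and
\begin{equation}
\bm q(\phi)=\bm q-e\,d\,\bm A(\phi),\qquad d=\xb Q_B-xQ_F .
\end{equation}
Set $\bm A=\bm\epsilon\,e^{-i\phi}$ and keep the linear term. The $\phi$
integral imposes ${\cal M}^2=\hat s$, and the amplitude is
\begin{equation}
T=-e\,d\left[\bm\epsilon\cdot\nabla\Gamma
-\Gamma\,\frac{\bm\epsilon\cdot\nabla{\cal M}^2}{{\cal M}^2}\right]
=-e\,d\,(q^2+\mu^2)\,\bm\epsilon\cdot\nabla\psi,\qquad
\psi=\frac{\Gamma}{q^2+\mu^2},
\label{volkov}
\end{equation}
with gradients taken in $\bm q$. The two-body phase space is $\dd x/8\pi$
and $\dd\hat s=\dd q^2/x\xb$. Eq.~(\ref{Baldin}) thus becomes
\begin{equation}
C_\gamma(0)=\frac{\alpha}{4\pi}\int_0^1\dd x\;d^2x^2\xb^2
\int_0^\infty\dd q^2\,\frac{\sum_{\rm hel}|\nabla\psi|^2}{q^2+\mu^2}.
\label{dipole}
\end{equation}

The vertices follow from the light-front spinors of Ref.~\cite{LB}. With
$q_\pm=q_1\pm iq_2$, and up to phases, the nonzero values of
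$\sqrt{\xb}\,\Gamma/g_B$ are
\begin{eqnarray}
\hbox{scalar:}&&q_\pm,\qquad m;\nonumber\\
\hbox{transverse vector:}&&\sqrt2\,q_\pm/x,\qquad\sqrt2\,\xb q_\pm/x,
\qquad\sqrt2\,m;\nonumber\\
\hbox{longitudinal vector:}&&\frac mM\,q_\pm,\qquad
\frac{m^2}{M}+\frac{2\xb M}{x}-\frac{\xb{\cal M}^2}{M}.
\label{vertices}
\end{eqnarray}
The sums of the $|\Gamma|^2$ reproduce the covariant traces
$2g_S^2\,p\cdot p_F$ and
$g_V^2[2p\cdot p_F+4(p\cdot p_B)(p_F\cdot p_B)/M^2]$.

The term proportional to ${\cal M}^2$ adds a constant to $\psi$ and drops
out of the gradient. Every other entry is a multiple of $1$ or of $q_\pm$.
For $\Gamma=1$ and $\Gamma=q_\pm$, the inner integral in
Eq.~(\ref{dipole}) is respectively
\begin{equation}
\int_0^\infty\frac{4q^2\,\dd q^2}{(q^2+\mu^2)^5}=\frac1{3\mu^6},\qquad
\int_0^\infty\frac{2(q^4+\mu^4)\,\dd q^2}{(q^2+\mu^2)^5}=\frac2{3\mu^4}.
\end{equation}
We obtain, for arbitrary masses and charges,
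\begin{eqnarray}
C_\gamma^S(0)&=&\frac{\alpha g_S^2}{6\pi}\int_0^1\dd x\;d^2x^2\xb
\left[\frac1{\mu^4}+\frac{m^2}{2\mu^6}\right],
\label{CS}\\
C_\gamma^V(0)&=&\frac{\alpha g_V^2}{6\pi}\int_0^1\dd x\;d^2\xb
\left[\frac{2+2\xb^2+x^2m^2/M^2}{\mu^4}
+\frac{x^2m^2}{\mu^6}+\frac{(xm^2+2\xb M^2)^2}{2M^2\mu^6}\right].
\label{CV}
\end{eqnarray}
If $F$ is a new particle, these are the required coefficients, up to
relative corrections of order $s/M_0^2$.

\subsection{Loops with a SM fermion}

Let $m\ll M$ and $L=\ln(M^2/m^2)$, and note that $d^2=(\xb+Q_F)^2$. Near
$\xb=0$ we use
\begin{equation}
\int_0^1\frac{\xb\,\dd\xb}{\mu^4}\to\frac{L-1}{M^4},\qquad
\int_0^1\frac{m^2\xb\,\dd\xb}{\mu^6}\to\frac1{2M^4}.
\end{equation}
In the remaining terms $m$ can be set to zero. This gives
\begin{eqnarray}
C_\gamma^S&=&\frac{\alpha}{6\pi}\,\frac{g_S^2}{M^4}
\left[Q_F^2\Big(L-\frac94\Big)+\frac23Q_F+\frac1{12}\right],\nonumber\\
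C_\gamma^V&=&\frac{\alpha}{6\pi}\,\frac{2g_V^2}{M^4}
\left[Q_F^2\Big(L+\frac34\Big)+\frac{11}3Q_F+\frac{13}{12}\right].
\label{light}
\end{eqnarray}

There is an independent check. For an external neutrino with $F=e$ and
$B=W$ one has $d^2=1$, which selects the coefficient of $Q_F^2$. With
$g_V^2=g^2/2$ we find
\begin{equation}
C_\gamma=\frac{\alpha g^2}{8\pi M_W^4}
\left(\frac43\ln\frac{M_W^2}{m_e^2}+1\right),
\end{equation}
which is the neutrino--photon coupling of Dicus and Repko \cite{DR}.

At the collider $s$ is not small compared with $m^2$, so we need the $s$
dependence. On expanding in $1/M^2$, it arises from the $F$ loop closed on
a local four-fermion vertex. At order $1/M^4$ the only such vertex with
$J=2$ is the product of the traceless energy-momentum tensors of $e$ and
$F$. The axial partner of the latter is odd under charge conjugation and
does not contribute. We therefore need the helicity-two form factor of
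$\langle\gamma\gamma|T_F^{\mu\nu}|0\rangle$. It is known \cite{BG}, and we
rederive it in a form convenient for bounds.

In the photon-pair frame, both polarization vectors equal the same
transverse null vector $\epsilon$, and $T_F^{\mu\nu}$ is contracted with
$\epsilon^*_\mu\epsilon^*_\nu$. Because $(\gamma\cdot\epsilon)^2=0$, the
Euclidean triangle reduces to a multiple of
\begin{equation}
I=\int\dd^nl\;\frac{l_\perp^2\,(l_{1\parallel}\cdot l_{2\parallel}+m^2)}
{(l^2+m^2)(l_1^2+m^2)(l_2^2+m^2)},\qquad l_1=l+k_1,\quad l_2=l-k_2 .
\end{equation}
Here $k_{1,2}$ are the photon momenta, and $\parallel$ denotes the
components in their plane. Introduce Feynman parameters $\xi_{1,2}$ and
put $v=\xi_1\xi_2$ and $\Delta=m^2-vs-i0$. After the shift of $l$, the
bracket in the numerator becomes $l_\parallel^2+X$, with
$X=m^2+\frac s2(1-\xi_1-\xi_2+2v)$. The two terms integrate to
$\Delta\ln\Delta$ and $-X\ln\Delta$ with the same coefficient. Hence
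\begin{equation}
I\propto s\int_{\xi_1+\xi_2\le1}\dd\xi_1\dd\xi_2\,
(1-\xi_1-\xi_2+4v)\ln\Delta+c_0+c_1s .
\end{equation}
The graphs with a photon attached to $T_F^{\mu\nu}$ do not depend on $s$,
and by gauge invariance they cancel $c_0$. The term $c_1$ is local.

It follows that $C_\gamma(s)$ is a constant plus a multiple of
$\langle\ln\Delta\rangle$. The average is taken with the normalized
positive weight $3(1-\xi_1-\xi_2+4v)$. The constant is a short-distance
quantity and does not depend on $m$, so both coefficients are fixed by the
value at $s=0$. Thus Eq.~(\ref{light}) holds for $s\ll M^2$ with
\begin{equation}
L=\left\langle\ln\frac{M^2}{m^2-vs-i0}\right\rangle
\;\longrightarrow\;\ln\frac{M^2}{s}+\frac{35}{12}+i\pi
\qquad(m^2\ll s),
\label{L}
\end{equation}
where we used $\langle-\ln v\rangle=35/12$.

To cover the top quark we need a bound uniform in $m$. With
$\beta=\sqrt{1-4v}$, the probability density of $v$ on $(0,1/4)$ is
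$\rho=6[(2-\beta^2)\,{\rm artanh}\,\beta-\beta]$. Its derivative is
\begin{equation}
\frac{\dd\rho}{\dd\beta}=\frac{6}{1-\beta^2}-12\beta\,{\rm artanh}\,\beta>0,
\end{equation}
since ${\rm artanh}\,\beta\le\beta/\sqrt{1-\beta^2}$ and
$2\beta^2\sqrt{1-\beta^2}<1$. So $\rho$ decreases with $v$, and the
probability that $|v-m^2/s|<\delta$ is at most the probability that
$v<2\delta$. This implies
$\langle-\ln|v-m^2/s|\rangle\le\langle-\ln(v/2)\rangle$. For $m^2\le s$ we
also have $|\Delta|\le s$, and therefore
\begin{equation}
\ln\frac{M^2}{s}\le{\rm Re}\,L\le\ln\frac{2M^2}{s}+\frac{35}{12}.
\label{Lbound}
\end{equation}

\subsection{An inequality between photon and fermion pairs}

By Eq.~(\ref{Lbound}), the real parts of both brackets in
Eq.~(\ref{light}) are bounded in modulus by
\begin{equation}
w_f(M)=Q_f^2\left(\ln\frac{2M^2}{s}+\frac{11}3\right)
+\frac{11}3|Q_f|+\frac{13}{12}.
\label{w}
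\end{equation}
Apart from $\alpha/6\pi$, their prefactors are exactly the terms of $C_f$
in Eq.~(\ref{Cf}).

When $F$ is a new particle we have $\mu\ge M_0$ and $d^2\le4$, and also
$xm^2\le\mu^2$ and $xm^2+2\xb M^2\le2\mu^2$. The integrals in
Eqs.~(\ref{CS}) and (\ref{CV}) are then at most $4/M_0^4$ times,
respectively,
\begin{equation}
\int_0^1\dd x\,\xb\Big(x^2+\frac x2\Big)=\frac16,\qquad
\Big(\frac32+\frac{m^2}{12M^2}\Big)+\frac16
+\Big(\frac{m^2}{6M^2}+\frac23\Big)=\frac73+\frac{m^2}{4M^2}.
\end{equation}
Define the total coupling of the electron,
\begin{equation}
G=\sum_{(F,S)}g_S^2+\sum_{(F,V)}g_V^2\Big(2+\frac{m^2}{M^2}\Big),
\end{equation}
so that $G/16\pi^2$ is the loop-expansion parameter. Let $G_h$ be the part
of $G$ in which $F$ is new, and let $M_1$ be the largest boson mass. Adding
all pairs, we find that every LS model satisfies
\begin{equation}
|{\rm Re}\,C_\gamma|\le\frac{\alpha}{6\pi}
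\left[\sum_fw_f(M_1)\,C_f+\frac{14}{3}\,\frac{G_h}{M_0^4}\right].
\label{main}
\end{equation}
The sum runs over the 45 Weyl fields of the SM. It involves only
coefficients of four-fermion amplitudes, whatever the number of bosons and
however their dimension-six effects cancel.

Graviton exchange violates this inequality. Insert the ADD values of
$C_f$, which count $e_{\rm L}$ with weight $5/4$. The weighted sums of
$(Q_f^2,|Q_f|,1)$ are $(115/12,\,49/4,\,73/4)$ for the flavours in
(\ref{ff}), and $(65/4,\,97/4,\,181/4)$ for all SM fermions. For
$M_1\le100\sqrt s$ and $\alpha=1/137$ this gives
\begin{equation}
\frac{\alpha}{6\pi}\sum_fw_fC_f\le\frac{8}{\Lambda_H^4}\times
\begin{cases}0.08,&f=e,\mu,\tau,c,b,\\ 0.14,&\hbox{all }f.\end{cases}
\label{eight}
\end{equation}
The graviton, being universally coupled, has $|C_\gamma|=8/\Lambda_H^4$.
An LS model whose $C_f$ do not exceed the ADD values can supply the missing
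86\% only if $M_0\le0.13\,G_h^{1/4}\Lambda_H$. For $G_h\le4\pi$ this
contradicts $M_0\ge3\sqrt s$ whenever $\Lambda_H<12\sqrt s$.

We can also dispense with information from fermion pairs. The function
$w_f(M)/M^4$ decreases with $M$, and $|Q_f|\le1$. Bounding each pair
separately gives
\begin{equation}
|{\rm Re}\,C_\gamma|\le\frac{\alpha}{6\pi}\,\frac{G}{M_0^4}
\left(\ln\frac{2M_0^2}{s}+\frac{101}{12}\right)
\le\frac{6.8\times10^{-4}}{s^2},
\label{size}
\end{equation}
where the last step holds for $G\le4\pi$ and $M_0\ge3\sqrt s$.

\section{Discovery and identification reaches from photon pairs}

We accept photons with $z<z_0=0.98$, the cut used in Ref.~\cite{PTP} for
the annihilation channels. The luminosity is shared between
$(P^-,P^+)=(\pm0.8,\mp0.6)$, so that $D=1.48$. We use Born distributions
and statistical errors, and assume an overall efficiency $\eta=0.8$ for
detection and radiative losses. The normalization is left free, so errors
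on $\Lumint$ and $D$ play no role.

\subsection{Discovery reach}

Define $J_n=\int_0^{z_0}\dd z\,(1+z^2)(1-z^2)^{n-1}$. Explicitly,
\begin{equation}
J_0=\ln\frac{1+z_0}{1-z_0}-z_0=3.615,\quad
J_1=z_0+\frac{z_0^3}3=1.294,\quad
J_2=z_0-\frac{z_0^5}5=0.799,
\end{equation}
and $R\equiv J_2-J_1^2/J_0=0.336$. By Eq.~(\ref{sgg}), the locally optimal
statistic for the normalized distribution is the sample mean of
$\sin^2\theta$. Its expectation is
\begin{equation}
\langle\sin^2\theta\rangle=\frac{J_1}{J_0}
+\frac{R}{J_0}\,\frac{s^2\,{\rm Re}\,\bar C_\gamma}{16\pi\alpha}.
\end{equation}
Its variance is $R/(J_0N)$, where $N=2\pi\alpha^2\eta D\Lumint J_0/s$ is
the number of events. Two hypotheses whose values of
${\rm Re}\,\bar C_\gamma$ differ by $\delta C$ are therefore separated by
\begin{equation}
\chi^2=\frac{\eta D\Lumint s^3R}{128\pi}\,(\delta C)^2 .
\label{chi}
\end{equation}
Setting $\delta C=8/\Lambda_H^4$ gives the discovery reach
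\begin{equation}
\Lambda_0=\left(\frac{\eta D\Lumint s^3R}{2\pi\chi^2_{\rm CL}}\right)^{1/8}.
\label{L0}
\end{equation}
We take $\chi^2_{\rm CL}=3.84$ for 95\% C.L. At these scales the correction
to the amplitude (\ref{Tgg}) is below 1\%, which justifies the
linearization.

\subsection{Identification reach on the ADD scenario}

Suppose the data follow the ADD prediction, and a class of competitors has
$|{\rm Re}\,C_\gamma|\le C_{\max}$. By Eq.~(\ref{chi}), all its members are
rejected if
\begin{equation}
\frac{8}{\Lambda_H^4}\ge\frac{8}{\Lambda_0^4}+C_{\max},
\label{ID}
\end{equation}
for either sign of $\lambda$. Table~\ref{tab} lists the resulting reaches
for three classes.

{\it i}) The general CI. Here $C_{\max}=0$, and the identification reach
equals $\Lambda_0$.

{\it ii}) The imitations: LS models with $M_1\le100\sqrt s$ that couple the
electron only to the flavours in (\ref{ff}), with $C_f$ not exceeding the
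ADD values. They include the model (\ref{mimic}). By Eq.~(\ref{eight}) the
reach is at least $(0.92)^{1/4}\Lambda_0$. If the $C_f$ may be $K$ times
larger, the factor becomes $(1-0.08K)^{1/4}$.

{\it iii}) All LS models with $G\le4\pi$, whatever their effect on fermion
pairs. Here $C_{\max}$ is given by Eq.~(\ref{size}).

\begin{table}[htb]
\caption{95\% C.L. identification reach on $\Lambda_H$ (TeV) from photon
pairs. Paired entries are for unpolarized and polarized beams; the last row
has $D=1$. The last column is the best single channel of Ref.~\cite{PTP},
which applies to class {\it i}) only.}
\label{tab}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$\sqrt s$ (TeV)&$\Lumint$ (fb$^{-1}$)&{\it i}) CI&{\it ii}) imitations&
{\it iii}) $G\le4\pi$&Ref.~\cite{PTP}\\\hline
0.5&100&3.01; 3.16&2.95; 3.10&2.93; 3.06&2.6; 2.9\\
1&1000&6.76; 7.10&6.62; 6.95&6.49; 6.76&5.8; 6.4\\
3&5000&18.8&18.4&18.3&--\\\hline
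\end{tabular}
\end{table}

Enlarging the set of competitors costs less than 5\% of the reach. Against
class {\it ii}), fermion pairs have no reach at this order.

The comparison in class {\it i}) depends partly on the threshold.
Ref.~\cite{PTP} uses $\chi^2_{\rm CL}=7.82$ or $9.49$, according to the
number of CI couplings entering the process, whereas none enters
(\ref{gg}). With $7.82$, our polarized entries would be 2.9 and 6.5 TeV.

For a comparison at a common threshold, we combine the $\mu$, $\tau$, $b$
and $c$ channels, which use the same two beam settings as the photons.
Their CI couplings are independent, so the minimized $\chi^2$ values add.
Each scales as $9.49\,(\Lambda_f/\Lambda_H)^8$. At 1 TeV, Ref.~\cite{PTP}
gives $\Lambda_f=5.1$, $6.2$ and $5.3$ TeV for leptons, $b$ and $c$.
Together with Eq.~(\ref{chi}),
\begin{equation}
\chi^2\simeq(3.1+2.5)\times10^7\,({\rm TeV}/\Lambda_H)^8,
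\end{equation}
where the second term is due to the photons. At $\chi^2_{\rm CL}=3.84$ they
raise the combined reach from 7.3 to 7.9 TeV, which is equivalent to 1.8
times the luminosity. At 0.5 TeV the increase is from 3.4 to 3.6
TeV.\footnote{Ref.~\cite{Rizzo2} quotes a larger reach against the CI,
11.1 TeV at $5\sigma$, for transversely polarized beams at 1 TeV. We do not
attain that figure, and cannot reconcile it with a rough statistical
estimate. At that scale the relative size of the graviton amplitude is
$s^2/4\pi\alpha\Lambda_H^4\simeq7\times10^{-4}$, while a sample of a few
times $10^5$ pairs fluctuates by about $2\times10^{-3}$. That observable is
in any case subject to the degeneracy (\ref{degenerate}).}

\section{Concluding remarks}

A $J=2$ term in fermion-pair production excludes contact interactions, but
it does not establish that a spin-2 field is exchanged. Scalars and vectors
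can produce the same amplitudes. What they cannot reproduce, within the
limits set by Eq.~(\ref{main}), is the equal strength with which gravity
couples electrons to fermions and to photons. One moment of the diphoton
angular distribution tests this, and it identifies the ADD interaction
against a much wider class of models with almost no loss of reach.

The inequality holds at one loop and at leading order in $s/M_0^2$. It does
not cover new fermions that couple to the electron through SM bosons. Nor
does it cover nonrenormalizable vertices, such as the magnetic transition
to an excited electron, which contributes to $C_\gamma$ at tree level.

The reaches are statistical Born-level estimates, whereas those of
Ref.~\cite{PTP} include initial-state radiation and systematic errors. To
realize them at 1 TeV, the SM value of $\langle\sin^2\theta\rangle$,
including radiative and detector effects, must be known to better than
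about $4\times10^{-4}$.

Finally, LHC dilepton and diphoton data already require $\Lambda_H>6.9$ TeV
\cite{CMS1}, and dijet data give stronger limits \cite{CMS2}. The first two
rows of Table~\ref{tab} thus serve mainly for comparison with earlier work.
Since $\Lambda_0\propto(\Lumint s^3)^{1/8}$, the practical application is
at a multi-TeV lepton collider, as in the last row.

\end{document}
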